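\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Nikishin systems on star-like sets: Spectral type of the generating measures for arbitrary, ergodic and random recurrence coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the direct spectral problem for the recurrence $zQ_n=Q_{n+1}+a_nQ_{n-p}$, assuming only that the $a_n$ lie between two positive constants. The recurrence determines a Nikishin hierarchy of $p$ measures on star-like sets. We show that the absolutely continuous part of the $k$th measure lives exactly where the $k$th and $(k+1)$st singular values of the transfer matrices stay comparable in the mean, along a subsequence. For ergodic coefficients, it lives exactly where the corresponding Lyapunov exponents coincide. For independent, identically distributed coefficients with any non-degenerate law, all $p$ measures are almost surely pure point. Thus the theorems of Last--Simon, Kotani and Carmona--Klein--Martinelli extend to these non-self-adjoint operators. The principle that absolutely continuous spectrum forces determinism does not extend: we prove it for $p=2$ and disprove it for every odd $p\geq 3$.
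\smallskip

\textbf{Keywords:} Multiple orthogonal polynomial, Nikishin system, banded Hessenberg matrix, Lyapunov exponent, Kotani theory, Anderson localization.\smallskip

\textbf{MSC 2020:} Primary 42C05, 47B39; Secondary 47B80, 37H15.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $p\geq1$ be an integer. This paper deals with the polynomials generated by
\begin{equation}\label{rec}
zQ_n(z)=Q_{n+1}(z)+a_nQ_{n-p}(z),\quad a_n>0,\quad n\geq p,\qquad Q_\ell(z)=z^\ell,\quad 0\leq\ell\leq p.
\end{equation}
Aptekarev--Kalyagin--Van Iseghem \cite{AKV} proved that, for bounded $a_n$, they are multiple orthogonal with respect to $p$ measures $\mu_0,\dots,\mu_{p-1}$ on the star $S_+=\{z:z^{p+1}\geq0\}$. These are the spectral measures of the two-diagonal Hessenberg operator defined by \eqref{rec}. The basic problem is to translate properties of the measures into properties of the coefficients, and back.

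The inverse problem has been studied for Nikishin systems on stars. L\'opez-Garc\'ia and Mi\~na-D\'iaz \cite{LM} showed that such systems lead to \eqref{rec}. L\'opez-Garc\'ia and L\'opez Lagomasino \cite{LL,LL2} proved that, if each of the $p$ generating measures has positive derivative almost everywhere on its star, then $(a_n)$ is limit periodic with period $p(p+1)$.

For the direct problem, Aptekarev--Kalyagin--Saff \cite{AKS} described the measures when $\sum|a_n-a|<\infty$ and found a formal Nikishin structure. Delvaux and L\'opez \cite{DL} treated periodic coefficients, for which the $k$th measure lives, apart from point masses, where two consecutive Floquet multipliers have equal modulus. Ratio and zero asymptotics for varying coefficients were obtained recently in \cite{LV,CY}. Random coefficients occur in the Bogoyavlensky lattice \cite{GGGM} and in disordered spin chains \cite{AHP}. To our knowledge, for $p\geq2$ the spectral type of the measures has not been determined for random coefficients, or for any other general class far from the periodic one.

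For $p=1$ the operator is a Jacobi matrix, and there is a general theory. Last and Simon \cite{LS} characterized the absolutely continuous spectrum through the transfer matrices. For ergodic coefficients it is the set where the Lyapunov exponent vanishes (Ishii--Pastur, and Kotani \cite{K1,Si}). For independent ones the spectrum is pure point, see \cite{CKM} for the Schr\"odinger case with an arbitrary law. Finally, absolutely continuous spectrum forces the coefficients to be deterministic, and to be eventually periodic if they take finitely many values (Kotani \cite{K2}, Remling \cite{R}). These theorems rest on self-adjointness, which is lost when $p\geq2$.

We prove the analogues of the first three theorems for every $p$ and for each of the $p$ measures of the hierarchy. The role of a vanishing Lyapunov exponent is taken by the closing of a gap between two consecutive exponents. The fourth theorem turns out to depend on $p$. It is true for $p=2$, while for odd $p\geq3$ there are two-parameter families of coefficient blocks that can be concatenated freely without destroying the absolutely continuous spectrum. We leave the case of even $p\geq4$ open.

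Our strategy is to find a substitute for the Christoffel--Darboux formula. A solution of the recurrence defines a polygon in the plane, and one step of the recurrence cuts a corner of it. The total angle through which the polygon turns around the origin is therefore non-increasing. It is an analogue of the discrete Lyapunov functions of \cite{MPS}. The main work is a lower bound for its decrease that stays sharp as the spectral parameter approaches the stars. From this bound we extract, near each point of the stars, a system of order two that is monotonic in the sense of Avila--Krikorian \cite{AK}. After this reduction we adapt arguments from \cite{LS,JL} (absolutely continuous part), \cite{K1,Si} (ergodic case), \cite{JZ} (localization) and \cite{BP,R} (right limits).

Section~\ref{sec:pre} defines the measures and Section~\ref{sec:main} states the results. The total angle is analyzed in Section~\ref{sec:theta}, and the reduction is carried out in Section~\ref{sec:red}. Sections~\ref{sec:erg} and~\ref{sec:det} treat ergodic coefficients and determinism.

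\section{Preliminaries}\label{sec:pre}

\subsection{Nikishin systems on a star}

Let $S_\pm=\{z:\pm z^{p+1}\geq0\}$. Let $\sigma_0,\dots,\sigma_{p-1}$ be positive, rotationally invariant measures, with $\sigma_k$ carried by a compact subset of $S_+$ for even $k$ and of $S_-$ for odd $k$, and with consecutive supports disjoint. Writing $\widehat s$ for the Cauchy transform of $s$, set
\begin{equation}\label{nik}
s_{k,k}=\sigma_k,\qquad ds_{k,r}=\widehat s_{k+1,r}\,d\sigma_k,\quad 0\leq k<r\leq p-1.
\end{equation}
Then $(s_{0,0},\dots,s_{0,p-1})$ is the Nikishin system generated by the $\sigma_k$, see \cite{LM,LL}. We now go in the opposite direction, from the coefficients to the measures.

\subsection{Transfer matrices and dominated splittings}

Fix $0<c_1<c_2$. A sequence $a\in[c_1,c_2]^{\Z}$ is called \emph{admissible}. The terms with $n<p$ do not enter \eqref{rec} and may be chosen at will. We write $c,C$ for positive constants, and $A\asymp B$ if $cB\leq A\leq CB$.

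The substitution $u_n=z^nD_n$ turns $zu_n=u_{n+1}+a_nu_{n-p}$ into
\begin{equation}\label{D}
D_{n+1}=D_n+x\,a_nD_{n-p},\qquad x:=-z^{-(p+1)}\neq0.
\end{equation}
A \emph{solution} is a sequence $(D_n)_{n\in\Z}$ satisfying \eqref{D}. Put $\bD_n=(D_{n-p},\dots,D_n)^T$. Then $\bD_{n+1}=T_n\bD_n$, where, in the standard basis $e_0,\dots,e_p$,
\begin{equation}\label{T}
T_ne_0=xa_ne_p,\qquad T_ne_i=e_{i-1}\quad(1\leq i<p),\qquad T_ne_p=e_{p-1}+e_p.
\end{equation}
Let $M_{m,n}=T_{n-1}\cdots T_m$ and $M_n=M_{0,n}$. The singular values of a matrix $M$ are denoted by $s_0(M)\geq\dots\geq s_p(M)$. In the variable $x$, the punctured stars become the half-lines
\[
\Delta_k:=\{x\in\R:(-1)^{k+1}x>0\},\qquad\text{and we put}\quad\Omega_k:=\C\setminus\overline{\Delta_k}.
\]

We say that \eqref{D} is \emph{dominated at level $k$} at the point $x$ if, for every admissible $a$, the space of solutions splits as $U_k\oplus V_{k+1}$, with $\dim U_k=k+1$ and
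\[
\frac{\|\bD'_n\|}{\|\bD'_m\|}\leq C\tau^{n-m}\frac{\|\bD_n\|}{\|\bD_m\|},\qquad D\in U_k,\quad D'\in V_{k+1},\quad m<n,
\]
for nonzero $D,D'$, where $C$ and $\tau<1$ do not depend on $a$.

We use the standard properties of dominated splittings, see \cite{BG}. The subspaces are unique and uniformly transversal. They are continuous in $a$ and holomorphic in $x$. At time $n$, the space $U_k$ depends only on $(a_j)_{j<n}$, and $V_{k+1}$ only on $(a_j)_{j\geq n}$. Every complement of $V_{k+1}$ approaches $U_k$ exponentially fast as $n\to\infty$. The $U_k$ increase with $k$ and the $V_k$ decrease. By convention $U_{-1}=V_{p+1}=\{0\}$, and $U_p=V_0$ is the whole space.

As initial data of a solution we use
\[
v_0=D_0,\qquad v_i=xD_{i-1-p},\quad 1\leq i\leq p,
\]
and we let $U_k^0$ be the space of solutions with $v_{k+1}=\dots=v_p=0$.

\begin{proposition}\label{prop:dom}
Let $0\leq k\leq p-1$ and $x\in\Omega_k$. Then \eqref{D} is dominated at level $k$, and $U_k^0$ is a complement of $V_{k+1}$.
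\end{proposition}

\subsection{The generating measures}

For $0\leq k\leq r\leq p$, let $\psi^{(k,r)}$ be the solution in $V_k$ with $v_r=1$ and $v_i=0$ for all other $i\geq k$. It is holomorphic in $\Omega_{k-1}$. For $0\leq k\leq r\leq p-1$ define the Weyl functions
\[
f_{k,r}:=v_k(\psi^{(k+1,r+1)}),\qquad f_k:=f_{k,k}.
\]
They are holomorphic in $\Omega_k$, and
\begin{equation}\label{psi}
\psi^{(k+1,r+1)}=\psi^{(k,r+1)}+f_{k,r}\,\psi^{(k,k)}.
\end{equation}

\begin{proposition}\label{prop:meas}
As $y\downarrow0$, the measures $\pi^{-1}\im f_k(x+iy)\,dx$ converge vaguely on $\Delta_k$ to a Radon measure of constant sign.
\end{proposition}

\begin{definition}
The absolute value $\rho_k$ of this measure is the \emph{$k$th generating measure} of the recurrence. We put $\Sigma_k:=\{x\in\Delta_k:\rho_k'(x)>0\}$, where $\rho_k'$ is the density of the absolutely continuous part.
\end{definition}

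Let us explain the name. For large $z$, the functions of the second kind $\int Q_n\,d\mu_r/(z-t)$ give solutions in $V_1$. Hence $f_{0,r}$ equals $\widehat\mu_r$, up to a constant and a power of $z$. Applying $v_k$ to \eqref{psi} with $k$ replaced by $k+1$, we see that $f_{k,r}+f_{k+1,r}f_k$ is holomorphic across $\Delta_k$. So the jump of $f_{k,r}$ is $-f_{k+1,r}$ times the jump of $f_k$, which is the relation \eqref{nik}.

In particular, off the origin, the image of $\mu_0$ is equivalent to $\rho_0$, and the other spectral measures have analytic densities with respect to it. If an admissible sequence comes from a Nikishin system whose supports have nonzero accumulation points, induction on $k$ shows in the same way that $\rho_k$ is equivalent to the image of $\sigma_k$ off the origin. For periodic coefficients, a hierarchy of this kind was constructed in \cite{DL}.

\section{Main results}\label{sec:main}

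Throughout, $0\leq k\leq p-1$, and subsets of $\Delta_k$ are identified if they differ by a Lebesgue null set. Our first result concerns an individual sequence.

\begin{theorem}\label{thm:ac}
For every admissible sequence,
\[
\Sigma_k=\Big\{x\in\Delta_k:\ \liminf_{n\to\infty}\frac1n\sum_{j=1}^n\frac{s_k(M_j(x))}{s_{k+1}(M_j(x))}<\infty\Big\}.
\]
\end{theorem}

If $a$ is a stationary ergodic process with values in $[c_1,c_2]$, the Lyapunov exponents $L_j(x)=\lim n^{-1}\log s_j(M_n(x))$, $0\leq j\leq p$, exist almost surely for each $x\neq0$ and are non-random.

\begin{theorem}\label{thm:kotani}
For every such process, almost surely,
\[
\Sigma_k=\{x\in\Delta_k:\ L_k(x)=L_{k+1}(x)\}.
\]
\end{theorem}

\begin{theorem}\label{thm:loc}
Let the $a_n$ be independent and identically distributed, with any law on $[c_1,c_2]$ that is not a point mass. Then, almost surely, $\rho_0,\dots,\rho_{p-1}$ are all pure point. In particular, so are the spectral measures $\mu_0,\dots,\mu_{p-1}$.
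\end{theorem}

A \emph{right limit} of $a$ is a pointwise limit of shifts $(a_{n+n_i})_{n\in\Z}$ with $n_i\to\infty$.

\begin{theorem}\label{thm:det}
The following statements hold.
\begin{itemize}
\item[1)] Let $p=2$, and assume that $\rho_0$ or $\rho_1$ has a nonzero absolutely continuous part. Then two right limits of $a$ that agree for $n<0$ agree for all $n$. In particular, if $a$ takes finitely many values, it is eventually periodic.
\item[2)] Let $p=2d-1\geq3$, and let $(g_j)$ be an arbitrary sequence in a compact subset of $(0,1)$. Put
\begin{equation}\label{ex}
a_{pj}=g_{j-1}(1-g_j),\qquad a_{pj+2i-1}=g_j,\qquad a_{pj+2i}=1-g_j,\quad 1\leq i\leq d-1.
\end{equation}
Then $\Sigma_0\supset(-\infty,-x_*)$, where $x_*=(d-1)^{d-1}/d^d$. That is, $\mu_0$ has positive derivative almost everywhere on the star $0<z^{p+1}<1/x_*$.
\end{itemize}
\end{theorem}

For an ergodic process, almost surely every point of the support of its law is a right limit. So for $p=2$, absolutely continuous spectrum forces the process to be deterministic. In 2), on the other hand, the $g_j$ may be independent coin tosses. After a random shift modulo $p$ this gives an ergodic, finite-valued process of positive entropy with absolutely continuous spectrum.

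\section{Analysis of $\Theta_n-\Theta_{n+1}$ and some consequences}\label{sec:theta}

\subsection{Real values of $x$}

\begin{lemma}\label{lem:pos}
If $(-1)^kx>0$, then $\wedge^{k+1}T_n$ has nonnegative entries, and all sufficiently long products of these matrices have positive entries.
\end{lemma}

\begin{proof}
Label the basis of $\wedge^{k+1}\C^{p+1}$ by configurations of $k+1$ particles on the cycle $\{0,\dots,p\}$. By \eqref{T}, in one step every particle moves one site down, except that a particle at $p$ may also stay if $0$ is empty. The weight of the step is $(-1)^kxa_n$ if a particle passes from $0$ to $p$, and $1$ otherwise.

In the rotating frame, staying is a jump to an empty neighbouring site, and each site has this option once in $p+1$ steps. So every configuration can be reached from every other. Never staying gives a cycle of length $p+1$. Keeping a particle at $p$ whenever possible gives a cycle of length $p$. These lengths are coprime, and the lemma follows.
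\end{proof}

By Birkhoff's contraction theorem for positive matrices, \eqref{D} is then dominated at level $k$. Moreover, at every time, the Pl\"ucker coordinates of $U_k$ and of the annihilator of $V_{k+1}$ are positive. Hence every coordinate subspace of dimension $k+1$ is a complement of $V_{k+1}$. This proves Proposition~\ref{prop:dom} for real $x$.

\subsection{The total angle}

Let now $x=|x|e^{i\vartheta}$ with $0<\vartheta<\pi$, and put $y=\im x$. Denote by $\angle(\zeta,\zeta')\in[0,\pi]$ the angle between two nonzero complex numbers. The \emph{polygon} of a solution at time $n$ is $D_{n-p},\dots,D_n,xD_{n-p}$. If it has no zero vertex, its total angle is
\[
\Theta_n:=\sum_{j=n-p}^{n-1}\angle(D_j,D_{j+1})+\angle(D_n,xD_{n-p}).
\]
A solution is \emph{zero-free} if $D_n\neq0$ for all $n$. Such solutions are dense. By \eqref{D}, $D_{n+1}$ lies in the angle between $D_n$ and $xD_{n-p}$. Therefore
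\begin{equation}\label{drop}
d_n:=\Theta_n-\Theta_{n+1}=\angle(D_{n+1},xD_{n-p})+\angle(xD_{n-p},xD_{n-p+1})-\angle(D_{n+1},xD_{n-p+1})\geq0.
\end{equation}
We also put
\[
q_n:=\im(\overline{D_n}D_{n+1})=a_n\im(\overline{D_n}\,xD_{n-p})=a_n\im(\overline{D_{n+1}}\,xD_{n-p}).
\]
Let $\theta_k=k\pi+\vartheta$ for even $k$, and $\theta_k=(k+1)\pi-\vartheta$ for odd $k$. Thus $k\pi<\theta_k<(k+1)\pi$. If $q_{n-p},\dots,q_n$ are nonzero and of one sign, the polygon turns monotonically. Then $\Theta_n=\theta_k$ for some $k$, and the common sign is $(-1)^k$.

For any nonzero $\zeta_0,\dots,\zeta_k$ and $\zeta_{k+1}=x\zeta_0$ we have
\begin{equation}\label{short}
\sum_{j=0}^k\angle(\zeta_j,\zeta_{j+1})\leq\theta_k.
\end{equation}
Indeed, the sum of the numbers $\pi-\angle(\zeta_j,\zeta_{j+1})$ is at least the distance from $\vartheta-(k+1)\pi$ to $2\pi\Z$, which equals $(k+1)\pi-\theta_k$.

To bound $d_n$ from below we use real projections. For $\varphi\in[0,\pi)$ let
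\[
w_\ell(j)=\re(e^{i\varphi}x^\ell D_j),\qquad W(t,\ell)=w_\ell(t-p\ell),\qquad j,t,\ell\in\Z.
\]
These satisfy
\begin{equation}\label{pascal}
W(t+1,\ell)=W(t,\ell)+a_{t-p\ell}W(t,\ell+1),\qquad w_{\ell+2}-2(\re x)\,w_{\ell+1}+|x|^2w_\ell=0.
\end{equation}
By \eqref{pascal}, the values of $w_\ell$ and $w_{\ell+1}$ at any $p+1$ consecutive points determine $W$ linearly. This remains true for real $x\neq0$. Let $\mathbf w_n$ be the vector formed by $w_0(j),w_1(j)$, $n-p\leq j\leq n$. If $x$ lies in a compact set $K\subset\C\setminus\{0\}$, then
\begin{equation}\label{wlow}
\|\mathbf w_n\|\geq c\,y\,\|\bD_n\|,
\end{equation}
because $w_1(j)-(\re x)w_0(j)=-y\im(e^{i\varphi}D_j)$.

Call $(t,\ell)$ a \emph{dead end} if both $W(t+1,\ell-1)$ and $W(t+1,\ell)$ have sign opposite to $W(t,\ell)$. The angle between two numbers is the measure of the set of $\varphi$ for which their projections have opposite signs. So \eqref{drop} can be written as
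\begin{equation}\label{dead}
d_{t-p\ell}=2\,\big|\{\varphi\in[0,\pi):\ (t,\ell+1)\text{ is a dead end}\}\big|.
\end{equation}

\begin{lemma}\label{lem:dead}
There exist $\delta,R_0>0$, depending only on $p,c_1,c_2,K$, with the following property. If $W$ has no zeros and $|W(n,0)|+|W(n,1)|\leq\delta\|\mathbf w_n\|$, then there is a dead end within distance $R_0$ of $(n,0)$.
\end{lemma}

\begin{proof}
By compactness it suffices to consider a nonzero solution $W^*$ of \eqref{pascal}, with $x\in K$ and $W^*(n,0)=W^*(n,1)=0$, and to find a dead end for every $W$ without zeros that is close enough to $W^*$.

A run of $r$ consecutive zeros in a row of $W^*$ produces a triangle of zeros below it. If $r\geq2p+2$, the triangle contains $p+1$ consecutive values of two consecutive functions $w_\ell$, and then $W^*\equiv0$. So we may take a largest triangle of zeros containing the given pair. After a translation it is
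\[
\{(i,\ell):\ 0\leq i\leq r-1,\ 1\leq\ell\leq r-i\},\qquad 2\leq r<2p+2.
\]
By maximality and \eqref{pascal}, the values $W^*(-1,1),\dots,W^*(-1,r+1)$ are nonzero and alternate in sign. For the same reason $W^*$ is nonzero and of constant sign on each of the sides $\{(i,0)\}$ and $\{(i,r+1-i)\}$, $0\leq i\leq r$. Every $W$ close to $W^*$ has the same signs at these points.

Suppose that $W$ has no dead end in this region. Starting from $(-1,1)$, $(-1,2)$ and $(-1,3)$, we can then draw three paths, with steps $(1,0)$ or $(1,-1)$, along each of which $W$ keeps its sign. A path that reaches a side is continued along that side. Neighbouring paths have opposite signs, so they neither meet nor cross. But all three end in the two points $(r,0)$ and $(r,1)$, which is impossible.
\end{proof}

The next lemma is the key estimate. Its constants remain uniform as $y\to0$.

\begin{lemma}\label{lem:reg}
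There exist $c_0,R>0$, depending only on $p,c_1,c_2,K$, such that for $x\in K$ with $y>0$ and every zero-free solution, the inequality $\Theta_{n-R}-\Theta_{n+R}<c_0y$ implies that
\begin{equation}\label{reg}
q_{n-p},\dots,q_n\ \text{have one sign, and modulus at least}\ c_0\,y\,\|\bD_n\|^2.
\end{equation}
\end{lemma}

\begin{proof}
The norms $\|\bD_j\|$ at nearby times are comparable. We first show that, if $\eta$ is small and $|q_j|<\eta y\|\bD_j\|^2$, then the $d_i$ with $i$ near $j$ have sum at least $c\eta y$. Let $\mu\|\bD_j\|=\max(|D_j|,|xD_{j-p}|)$, and fix a small $\mu_0>0$.

Suppose $\mu<\mu_0$. On a set of $\varphi$ of measure at least $1$ we have $\|\mathbf w_j\|\geq c\|\bD_j\|$. If $\mu_0$ is small enough, Lemma~\ref{lem:dead} applies to almost all these $\varphi$.

Suppose $\mu\geq\mu_0$. Choose $\varphi_0$ so that the larger of $D_j$, $xD_{j-p}$ has projection zero. For $|\varphi-\varphi_0|\leq\eta y$ we get
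\[
|W(j,0)|+|W(j,1)|\leq C\mu_0^{-1}\eta\,y\,\|\bD_j\|.
\]
By \eqref{wlow}, Lemma~\ref{lem:dead} applies again if $\eta$ is small enough. In both cases the claim follows from \eqref{dead}.

Next, suppose that $q_{j-p},q_j,q_{j+1}$ have modulus at least $cy\|\bD_j\|^2$, and that $q_jq_{j+1}<0$. Let $\alpha,\beta,\gamma\in(-\pi,\pi)$ be the oriented versions of the three angles in \eqref{drop}, for $n=j$. They have the signs of $q_j,q_{j-p},q_{j+1}$ respectively, their sines have modulus at least $cy$, and $\gamma\equiv\alpha+\beta$ modulo $2\pi$. If $\alpha\beta<0$, then $d_j=2\min(|\alpha|,|\beta|)$. If $\alpha\beta>0$, then $d_j=2(\pi-|\gamma|)$. In both cases $d_j\geq cy$. The two parts together prove the lemma.
\end{proof}

We call $n$ a \emph{regular time} if \eqref{reg} holds. At a regular time $\Theta_n$ is one of the numbers $\theta_k$, and it does not change when $\bD_n$ is perturbed by at most $cy\|\bD_n\|$.

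\subsection{Proof of Proposition~\ref{prop:dom}}

By conjugation it remains to consider a fixed $x$ with $y>0$. Since $0\leq\Theta_n\leq(p+1)\pi$, Lemma~\ref{lem:reg} gives $N_1=N_1(x)$ such that every zero-free solution has a regular time in each interval of length $N_1$.

Let $\mathcal C_k\subset\C^{p+1}$ be the closure of the set of vectors without zero coordinates whose total angle is less than $(k+1)\pi$. Suppose that a zero-free solution starts in this set. At a regular time, all vectors in a ball of fixed relative radius around it have total angle at most $\theta_k$, and later the angle can only decrease. Hence every product of $N_1$ transfer matrices maps $\mathcal C_k\setminus\{0\}$ into the interior of $\mathcal C_k$.

The cone $\mathcal C_k$ contains every coordinate subspace of dimension $k+1$. To see this, replace each zero vertex by a small positive multiple of the preceding one, and use \eqref{short}. On the other hand, a vector whose first $k+1$ coordinates vanish is a limit of vectors with total angle greater than $(k+1)\pi$: replace each of these zeros by a small negative multiple of the cyclically preceding vertex. So the interior of $\mathcal C_k$ misses a subspace of dimension $p-k$.

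We conclude with the usual cone argument, cf.\ \cite{BG}. Limits of images of the first subspace, and of preimages of the second, give invariant subspaces $U$ and $V$ of dimensions $k+1$ and $p-k$. By strict invariance, $U$ lies inside $\mathcal C_k$ and $V$ outside, both at a positive angle from its boundary. For nonzero $u\in U$ and $v\in V$, let $r$ be the largest number such that $u+tv\in\mathcal C_k$ for all complex $|t|\leq r$. Then $r\asymp\|u\|/\|v\|$. Strict invariance multiplies $r$ by a fixed factor greater than $1$ every $N_1$ steps. This is domination at level $k$. Finally, $U_k^0\subset\mathcal C_k$, so $U_k^0\cap V_{k+1}=\{0\}$. \qed

\begin{lemma}\label{lem:lev}
Let $y>0$ and $0\leq k\leq j\leq p$. Let $D\neq0$ belong to $U_j\cap V_k$ or to $U_j^0\cap V_k$. Fix a finite set of times, nonnegative in the second case. Then $D$ is a limit of zero-free solutions that satisfy
\[
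\theta_k\leq\Theta_n\leq\theta_j+o(1)
\]
at these times. In particular, if $j=k$, then
\begin{equation}\label{sign}
(-1)^kq_n\geq c_0\,y\,\|\bD_n\|^2
\end{equation}
for all $n$ in the first case, and for $n\geq R$ in the second.
\end{lemma}

\begin{proof}
The vector $\bD_n$ never belongs to $\mathcal C_{k-1}$ (read $\mathcal C_{-1}=\{0\}$). So all zero-free solutions near $D$ have $\Theta\geq k\pi$ up to a regular time later than the given ones. This gives $\Theta_n\geq\theta_k$.

If $D\in U_j$, then $\bD_n$ is always interior to $\mathcal C_j$, and an earlier regular time gives $\Theta_n\leq\theta_j$. If $D\in U_j^0$, we fill in the zero vertices at time $0$ as above, and obtain $\Theta_0\leq\theta_j+o(1)$ from \eqref{short}. Finally, \eqref{sign} follows by applying Lemma~\ref{lem:reg} to the approximating solutions.
\end{proof}

\section{Reduction to a system of order two}\label{sec:red}

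\subsection{A Christoffel--Darboux inequality}

Fix $k$ and $x_0\in\Delta_k$. Let $\DD$ be a small disc centered at $x_0$, let $\DD^+$ be its upper half, and let $I\subset\DD$ be a compact real interval around $x_0$. In $\DD$ we have domination at the levels $k\pm1$. Hence
\[
E=U_{k+1}\cap V_k,\qquad E^0=U_{k+1}^0\cap V_k
\]
are two-dimensional and holomorphic in $x$. Both are complements of $V_{k+2}$ in $V_k$, and $E^0$ approaches $E$ exponentially fast as $n\to\infty$.

For real $x$, the values $D_{n-1},D_n$ are coordinates on $E$. Indeed, let $\omega$ and $\lambda$ be the Pl\"ucker vectors at time $n$ of $U_{k+1}$ and of the annihilator of $V_k$. Both are positive, by Lemma~\ref{lem:pos}. Therefore
\[
\langle\lambda\wedge e_{p-1}^*\wedge e_p^*,\omega\rangle=\sum_{J\subset\{0,\dots,p-2\},\ |J|=k}\lambda_J\,\omega_{J\cup\{p-1,p\}}>0.
\]
The same formula shows that the change of coordinates from one time to the next has positive determinant. By compactness these coordinates are uniformly non-degenerate on $E$ for $x\in\DD$, if $\DD$ is small. The same holds on $E^0$ for $n\geq n_0$, with a suitable $n_0\geq R$.

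We multiply the vectors $(D_n,(-1)^kD_{n+1})^T$ by the scalars that make the determinants equal to $1$. For either $E$ or $E^0$ this gives a \emph{reduced system}
\[
\bu_{n+1}=B_n(x)\bu_n,\qquad \det B_n=1.
\]
The $B_n$ are holomorphic in $\DD$, real for real $x$, and bounded uniformly in $n$ and $a$. For $E$, the matrix $B_n$ is a continuous function of the shifted sequence. With $B_{m,n}=B_{n-1}\cdots B_m$, domination at the levels $k\pm1$ gives
\begin{equation}\label{sv}
\|B_{m,n}\|^2\asymp\frac{s_k(M_{m,n})}{s_{k+1}(M_{m,n})}=\frac{\|\wedge^{k+1}M_{m,n}\|^2}{\|\wedge^kM_{m,n}\|\,\|\wedge^{k+2}M_{m,n}\|}.
\end{equation}
For $\bu=(u',u'')^T$ we write $q(\bu)=\im(\overline{u'}u'')$, and we call $u''/u'$ the slope of $\bu$.

\begin{proposition}\label{prop:CD}
There is an $N$ such that, after shrinking $\DD$,
\begin{equation}\label{CD}
q(B_{m,n}(x+iy)\bu)-q(\bu)\asymp y\,\|\bu\|^2
\end{equation}
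for all $x+iy\in\DD^+$, $\bu\in\C^2$ and $N\leq n-m\leq2N$.
\end{proposition}

\begin{proof}
In $\DD^+$ we have $\theta_{k+1}-\theta_k\leq Cy$. Take a solution in $E$ or $E^0$ with $\bu_m$ real and nonzero, so that $q_m=0$. Approximate it as in Lemma~\ref{lem:lev}, with $j=k+1$, on a long interval of times.

The total decrease of $\Theta$ on this interval is at most $Cy+o(1)$. By Lemma~\ref{lem:reg}, every subinterval of length $N_2$ contains a regular time, where now $N_2$ does not depend on $y$. The time $m$ is not regular, so
\[
\Theta_{m+R}\leq\theta_{k+1}+o(1)-c_0y<\theta_{k+1}.
\]
At the next regular time we must therefore have $\Theta=\theta_k$, and afterwards $\Theta$ cannot decrease. Consequently all times $n\geq m+N$, with $N=N_2+2R$, are regular with sign $(-1)^k$. Passing to the limit, we obtain the lower bound in \eqref{CD} for real $\bu$.

Now $B_{m,n}(x+iy)=B_{m,n}(x)(\mathrm{Id}+iyX+O(y^2))$, with $X$ real and traceless. So the left-hand side of \eqref{CD} equals
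\[
y\,\overline{\bu}^TJX\bu+O(y^2)\|\bu\|^2,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The matrix $JX$ is real and symmetric. By the case of real $\bu$ it is uniformly positive definite, and \eqref{CD} follows.
\end{proof}

For $x+iy\in\DD^+$, let $\bu_n^+$ be a reduced solution that comes from $V_{k+1}$. Let $\bu_n^-$ be one that comes from $U_k$ (for $E$) or from $U_k^0$ (for $E^0$). Denote their slopes by $m_n^\pm$. By \eqref{sign},
\begin{equation}\label{qpm}
\mp q(\bu_n^\pm)\geq c\,y\,\|\bu_n^\pm\|^2.
\end{equation}
By domination at level $k$, $\bu_n^+$ decays exponentially. Summing \eqref{CD}, we get
\begin{equation}\label{weyl}
|q(\bu_m^+)|\asymp y\sum_{n\geq m}\|\bu_n^+\|^2.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:meas}}

\begin{lemma}\label{lem:green}
Let $\bpsi_n,\bphi_n$ be independent reduced solutions, holomorphic in $\DD$ and real for real $x$. Assume that $q(\bpsi_n)>0$ in $\DD^+$ for all $n\geq n_1$, and normalize $\bu^+=\bphi+f\bpsi$. Then $\pi^{-1}\im f(x+iy)\,dx$ converges vaguely to a measure with the sign of $\det(\bpsi_n,\bphi_n)$. Its absolute value $\rho$ satisfies
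\begin{equation}\label{shnol}
\sup_{n\geq n_1}\int_I\|\bpsi_n(x)\|^2\,d\rho(x)<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Let $m$ be the slope of $\bpsi_n$, so that $\im m>0>\im m_n^+$. The function
\[
g_n=\frac1{m_n^+-m}+\frac1{1/m-1/m_n^+}=\frac{f\,\bpsi_n^T\bpsi_n+\bpsi_n^T\bphi_n}{\det(\bpsi_n,\bphi_n)}
\]
has positive imaginary part in $\DD^+$. The determinant does not depend on $n$ and has no zeros. Hence $g_n$ has a positive boundary measure, equal to $\|\bpsi_n\|^2/\det(\bpsi_n,\bphi_n)$ times that of $f$. By \eqref{qpm}, the numbers $g_n(x_1)$ are bounded uniformly in $n$ for any fixed $x_1\in\DD^+$. This bounds the masses of these measures on $I$.
\end{proof}

We apply the lemma to $E^0$, with the solutions $\psi^{(k,k)}$ and $\psi^{(k,k+1)}$. Its hypothesis holds by \eqref{sign}, and $f=f_k$ by \eqref{psi}. The sign of the determinant is locally constant along $\Delta_k$, and this proves Proposition~\ref{prop:meas}. \qed

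\smallskip
The function $f_k$ and the slopes $m_n^+$, for $E$ as well as for $E^0$, all describe the line $V_{k+1}/V_{k+2}$ in the plane $V_k/V_{k+2}$. They are related by M\"obius transformations that are holomorphic in $\DD$ and real on $I$. Hence, for any fixed $n$,
\begin{equation}\label{Sigma}
\Sigma_k\cap I=\{x\in I:\ m_n^+(x+i0)\text{ is not real}\}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:ac}}

We work with $E$ on an interval $I$ as above. Put $S_n(x)=\sum_{j=0}^n\|B_{0,j}(x)\|^2$. By \eqref{sv}, we must show that $\liminf S_n(x)/n<\infty$ characterizes $\Sigma_k\cap I$.

Let $\mathbf e$ be one of the two basis vectors of $\R^2$. By \eqref{CD}, Lemma~\ref{lem:green} applies to $\bpsi_n=B_{0,n}\mathbf e$, with $n_1=N$. The corresponding $f$ is a real M\"obius transform of $m_0^+$, so its measure has positive density almost everywhere on $\Sigma_k\cap I$. Let $h$ be the smaller of the two densities. Then \eqref{shnol} gives $\int_IS_n\,h\,dx\leq Cn$. By Fatou's lemma, $\liminf S_n/n<\infty$ almost everywhere on $\Sigma_k\cap I$.

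Conversely, suppose that $S_n(x)\leq C_1n$ along a subsequence, and put $y=\varepsilon/S_n(x)$. The matrix $B_{0,j}(x)^{-1}B_{0,j}(x+iy)$ is a product of factors $\mathrm{Id}+O(y\|B_{0,i}(x)\|^2)$, $i<j$. So, for a small fixed $\varepsilon$, we have $\|B_{0,j}(x+iy)\|\leq2\|B_{0,j}(x)\|$ for all $j\leq n$. The determinants are $1$, so \eqref{weyl} and the Cauchy--Schwarz inequality give
\[
\frac{|q(\bu_0^+)|}{\|\bu_0^+\|^2}\geq cy\sum_{j=0}^n\|B_{0,j}(x)\|^{-2}\geq\frac{cyn^2}{S_n(x)}\geq\frac{c\,\varepsilon}{C_1^2}.
\]
Since $y\to0$ along the subsequence, $m_0^+(x+i0)$ is not real whenever it exists. Now apply \eqref{Sigma}. \qed

\section{Ergodic and random coefficients}\label{sec:erg}

\subsection{Proof of Theorem~\ref{thm:kotani}}

If $L_k(x)>L_{k+1}(x)$, the ratio in Theorem~\ref{thm:ac} almost surely grows exponentially. By Fubini's theorem, almost surely $\Sigma_k\subset\{L_k=L_{k+1}\}$.

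For the converse we use $E$, for which the reduced system is stationary. Put $\Gamma=L_k-L_{k+1}$ and $r_n=|q(\bu_n^+)|/\|\bu_n^+\|^2$. In $\DD^+$ the sequence $r_n$ is stationary, and $cy\leq r_n\leq1$ by \eqref{qpm}. Hence $n^{-1}\log|q(\bu_n^+)|\to-\Gamma$. The ergodic theorem and \eqref{CD} give
\begin{equation}\label{kot}
N\,\Gamma(x+iy)=\mathbb E\log\frac{q(\bu_0^+)}{q(\bu_N^+)}\geq\mathbb E\log\Big(1+\frac{cy}{r_N}\Big)\geq c\,y\,\mathbb E\frac1{r_0}.
\end{equation}

Each sum $\Lambda_j=L_0+\dots+L_j$ is subharmonic in $\C\setminus\{0\}$. By Proposition~\ref{prop:dom} it is harmonic in $\Omega_j$. Since $\Gamma=2\Lambda_k-\Lambda_{k-1}-\Lambda_{k+1}$, near $I$ we have
\[
\Gamma(\zeta)=\int\log|\zeta-t|\,d\nu(t)+\text{a harmonic function},
\]
where $\nu$ is a finite positive measure on $\R$. Consequently
\[
\Gamma(x+iy)-\Gamma(x)=\frac12\int\log\Big(1+\frac{y^2}{(x-t)^2}\Big)d\nu(t)+O(y).
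\]
This is $O(y)$ wherever the maximal function of $\nu$ is finite, that is, for almost every $x$. If in addition $\Gamma(x)=0$, then \eqref{kot} and Fatou's lemma show that $\liminf_{y\downarrow0}1/r_0<\infty$ almost surely. We conclude by \eqref{Sigma} and Fubini's theorem. \qed

\subsection{Auxiliary results for independent coefficients}

In the rest of this section the $a_n$ are as in Theorem~\ref{thm:loc}.

\begin{lemma}\label{lem:zar}
For every real $x\neq0$, the possible values of $T_n(x)$ generate a Zariski dense subgroup of $GL_{p+1}$.
\end{lemma}

\begin{proof}
Write $T(t)$ for the matrix \eqref{T} with $a_n=t$, and $E_{ij}$ for the matrix units. Let $G$ be the Zariski closure and $\mathfrak g$ its Lie algebra. For two values $t\neq t'$ in the support, $T(t')^{-1}T(t)=\mathrm{diag}(t/t',1,\dots,1)$ has infinite order. So $E_{00}\in\mathfrak g$, and $T(t)\in G$ for all $t\neq0$.

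Conjugation $X\mapsto T(t)^{-1}XT(t)$ sends $E_{ii}$ to $E_{i+1,i+1}$ for $i\leq p-2$, and sends $E_{p-1,p-1}$ to $E_{pp}-(xt)^{-1}E_{0p}$. Hence $\mathfrak g$ contains all the $E_{ii}$, as well as $E_{0p}$. Since $T(1/x)=P(\mathrm{Id}+E_{0p})$, where $P$ is the cyclic permutation matrix, we get $P\in G$. The conjugates of $E_{0p}$ by powers of $P$, together with the $E_{ii}$, generate $\mathfrak{gl}_{p+1}$.
\end{proof}

We use two classical facts about products of independent, identically distributed real matrices with compactly supported law. If the support generates a Zariski dense subgroup of $GL_{p+1}$, the Lyapunov exponents are distinct \cite{GM}. If the support acts irreducibly, then $n^{-1}\mathbb E\log\|M_nv\|$ converges to the top exponent, uniformly over unit vectors $v$ \cite{FK,BL}. By Lemma~\ref{lem:zar}, the second fact applies to every exterior power.

Fix $x_0\in\Delta_k$. Let $\lambda_j$ be the top exponent of $\wedge^jM_n(x_0)$, and put
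\[
\gamma:=\lambda_{k+1}-\tfrac12(\lambda_k+\lambda_{k+2})=\tfrac12\big(L_k(x_0)-L_{k+1}(x_0)\big)>0.
\]

\begin{lemma}\label{lem:LD}
For each $\varepsilon>0$ there are a disc $\DD_\varepsilon$ centered at $x_0$ and constants $c,C$ such that each of the following events has probability at most $Ce^{-cn}$:
\begin{itemize}
\item[1)] $\|\wedge^jM_n(x)\|\geq e^{(\lambda_j+\varepsilon)n}$ for some $x\in\DD_\varepsilon$;
\item[2)] $\|\wedge^jM_n(x)v\|\leq e^{(\lambda_j-\varepsilon)n}$, for a given real $x\in\DD_\varepsilon$ and a given real unit vector $v$;
\item[3)] $\|\wedge^jM_n(x)\|\leq e^{(\lambda_j-\varepsilon)n}$ for some real $x\in\DD_\varepsilon$, where $j=k$ or $j=k+2$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\ell$ so large that $\ell^{-1}\mathbb E\log\|\wedge^jM_\ell(x_0)\|$ and all the numbers $\ell^{-1}\mathbb E\log\|\wedge^jM_\ell(x_0)v\|$ are within $\varepsilon/4$ of $\lambda_j$. By continuity they stay within $\varepsilon/2$ on a small disc, even if the supremum over the disc is taken inside the first expectation. Cut the product into blocks of length $\ell$. Then 1) follows from submultiplicativity and Hoeffding's inequality, and 2) from Azuma's inequality.

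For $j=k$ and $j=k+2$, by Lemma~\ref{lem:pos}, the entries of $\wedge^jM_n(x)$ are polynomials in $|x|$ of degree at most $n$ with nonnegative coefficients. Their logarithms differ from their values at $x_0$ by at most $n|\log(x/x_0)|$. So 3) follows from 2), after shrinking the disc.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:loc}}

It is enough to show that each $x_0\in\Delta_k$ has a neighbourhood $I$ on which $\rho_k$ is almost surely pure point. We work with $E^0$. Let $\bpsi_n$ and $\bphi_n$ be the reduced solutions given by $\psi^{(k,k)}$ and $\psi^{(k,k+1)}$.

Let $e$ be the Pl\"ucker vector of $U_k^0$ at time $0$, which is a basis vector of $\wedge^{k+1}\R^{p+1}$. We have $U_k^0=U_{k-1}^0\oplus\C\psi^{(k,k)}$ and $U_{k+1}^0=U_{k-1}^0\oplus E^0$, with angles bounded below at all times. Comparing volumes, we obtain
\begin{equation}\label{vol}
\|\bpsi_n\|^2\asymp\frac{\|\wedge^{k+1}M_ne\|^2}{\|\wedge^kM_n\|\,\|\wedge^{k+2}M_n\|}.
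\end{equation}

\smallskip\noindent\emph{Step 1: exceptional sets are small.} Let $I_0\subset\DD_{\gamma/2}$ be a compact interval around $x_0$, and put
\[
\mathcal S_n=\{x\in I_0:\ \|\wedge^{k+1}M_n(x)e\|\leq e^{(\lambda_{k+1}-\gamma/2)n}\}.
\]
By Lemma~\ref{lem:LD}, 2), there is an $\eta>0$ with $\mathbb E|\mathcal S_n|\leq Ce^{-2\eta n}$. So almost surely $|\mathcal S_n|\leq e^{-\eta n}$ for large $n$. Now fix $\varepsilon<\min(\eta/3,\gamma/10)$, and a compact interval $I\subset I_0\cap\DD_\varepsilon$ around $x_0$.

\smallskip\noindent\emph{Step 2: the next block is large on $\mathcal S_n$.} The set $\mathcal S_n\cap I$ is defined by a polynomial inequality of degree at most $2n$, so it has at most $n+1$ components. Their left endpoints depend only on $a_0,\dots,a_{n-1}$, and are therefore independent of $M_{n,2n}$.

By Lemma~\ref{lem:LD}, 2), and the Borel--Cantelli lemma, almost surely for large $n$ we have $\|\wedge^{k+1}M_{n,2n}\|\geq e^{(\lambda_{k+1}-\varepsilon)n}$ at all these endpoints. By Lemma~\ref{lem:LD}, 1), and Cauchy's estimate, the derivative of this matrix on $I$ is $O(e^{(\lambda_{k+1}+\varepsilon)n})$. The components have length at most $e^{-\eta n}$, so the lower bound holds, with a factor $1/2$, on all of $\mathcal S_n\cap I$.

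Put $m=\lfloor3n/2\rfloor$. Combining this with \eqref{sv} and Lemma~\ref{lem:LD}, 1) and 3), we find that almost surely, for large $n$ and all $x\in\mathcal S_n\cap I$,
\begin{equation}\label{blocks}
\|B_{n,2n}\|\geq ce^{(\gamma-2\varepsilon)n},\qquad \|B_{n,m}\|+\|B_{m,2n}\|\leq Ce^{(\gamma+2\varepsilon)n/2}.
\end{equation}

\smallskip\noindent\emph{Step 3: decay.} By \eqref{shnol}, the sum $\sum n^{-2}\|\bpsi_n\|^2$ is $\rho_k$-integrable on $I$. So for $\rho_k$-almost every $x\in I$ we have $\|\bpsi_n(x)\|\leq n$ for large $n$. By \eqref{vol} and Lemma~\ref{lem:LD}, 1), such an $x$ belongs to $\mathcal S_n$ for large $n$. Decomposing $\bpsi_n$ along the two singular vectors of $B_{n,2n}$, we get
\[
\|\bpsi_m\|\leq\frac{\|\bpsi_n\|\,\|B_{m,2n}\|+\|\bpsi_{2n}\|\,\|B_{n,m}\|}{\|B_{n,2n}\|}\leq Cn\,e^{-(\gamma/2-3\varepsilon)n}.
\]
Thus $\bpsi_n(x)$ decays exponentially.

\smallskip\noindent\emph{Step 4: such a point is an atom.} Take $\bu^+=\bphi+f_k\bpsi$ at $x+iy$, and put $\delta_n=\det(\bpsi_n(x),\bu_n^+)$. Then $\delta_n\to0$, and $|\delta_{n+1}-\delta_n|\leq Cy\|\bpsi_n(x)\|\,\|\bu_n^+\|$. By the Cauchy--Schwarz inequality and \eqref{weyl},
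\[
|\delta_{n_0}|^2\leq Cy\,|q(\bu_{n_0}^+)|\leq Cy|f_k|+Cy^2(1+|f_k|^2),
\]
where $f_k=f_k(x+iy)$. Suppose that $\rho_k(\{x\})=0$. Then $yf_k\to0$, so the right-hand side tends to $0$. But $\delta_{n_0}\to\det(\bpsi_{n_0}(x),\bphi_{n_0}(x))\neq0$, a contradiction. Hence $\rho_k$-almost every point of $I$ is an atom. \qed

\section{Determinism}\label{sec:det}

\subsection{Auxiliary results}

In the next two lemmas, subspaces of solutions are identified with subspaces of $\C^{p+1}$ at time $0$. For non-real $x$ we write $\ell_j$ for the line $U_j\cap V_j$. The proof of the first lemma is the argument of \cite{BP,R}, applied to the reduced system.

\begin{lemma}\label{lem:refl}
Let $b$ be a right limit of $a$. For almost every $x$ in the set $\Sigma_k$ of $a$, the lines $\ell_k(x+i0)$ and $\ell_{k+1}(x+i0)$ of $b$ are non-real and conjugate to each other.
\end{lemma}

\begin{proof}
We use $E$. Let $b$ be the limit of the shifts by $n_i$, and let $m^\pm$ be its slopes at time $0$. For an interval $S\subset\R$, let $\omega(\zeta)$ be the harmonic measure of $S$ seen from $\zeta$ in the upper half-plane. If holomorphic maps $F_i$ from $\DD^+$ to the upper half-plane converge to another such map $F$, then the bounded harmonic functions $\omega(F_i)$ converge. Hence their boundary values converge to those of $\omega(F)$ weak-$*$ in $L^\infty(I)$. The same holds for conjugates of maps to the lower half-plane.

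Let $Y\subset\Sigma_k\cap I$ be a set on which $\overline{m_0^+(x+i0)}$ is within hyperbolic distance $\delta$ of a fixed point $\zeta$. Let $F_n$ be the slope of $B_{0,n}(1,\zeta)^T$. By \eqref{CD}, $\im F_n>0$ in $\DD^+$ for $n\geq N$. By domination and continuity in $a$, we have $F_{n_i}\to m^-$ and $m_{n_i}^+\to m^+$ in $\DD^+$. For $x\in Y$ the matrix $B_{0,n}$ is real, so $F_n(x)$ is within hyperbolic distance $\delta$ of $\overline{m_n^+(x+i0)}$. Therefore
\[
\Big|\int_Y\Big(\omega(m^-)-\omega(\overline{m^+})\Big)(x+i0)\,dx\Big|\leq C\delta\,|Y|.
\]
By \eqref{Sigma}, every measurable subset of $\Sigma_k\cap I$ is, up to a null set, a countable disjoint union of such sets $Y$. Letting $\delta\to0$ and varying $S$, we obtain $m^-=\overline{m^+}$ almost everywhere on $\Sigma_k\cap I$. These values are non-real almost everywhere, because the function $m^--m^+$ has positive imaginary part and cannot have zero boundary values on a set of positive measure.
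\end{proof}

\begin{lemma}\label{lem:noext}
For no admissible sequence and no $0\leq j\leq p-1$ does $U_j$ extend holomorphically from $\Omega_j$ to $\C\setminus\{0\}$.
\end{lemma}

\begin{proof}
Suppose it does, and let $\omega$ be a holomorphic Pl\"ucker vector of the extension, without zeros. The functions
\[
g_n=\frac1n\log\|\wedge^{j+1}M_{-n,0}\|,\qquad h_n=\frac1n\log\|(\wedge^{j+1}M_{-n,0})^{-1}\omega\|
\]
are subharmonic and locally uniformly bounded in $\C\setminus\{0\}$. By domination, $g_n+h_n\to0$ in $\Omega_j$. So a limit $g$ of a subsequence of $(g_n)$ in $L^1_{\mathrm{loc}}$ is harmonic in $\C\setminus\{0\}$, and $g\geq\limsup g_n$ along this subsequence. Since $|g|\leq C(1+|\log|x||)$, it has the form $g=\alpha\log|x|+\beta$.

On the half-line $(-1)^jx>0$, the two cycles in the proof of Lemma~\ref{lem:pos} give
\[
g\geq\frac jp\log|x|-C,\qquad g\geq\frac{j+1}{p+1}\log|x|-C.
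\]
This forces $\alpha=j/p=(j+1)/(p+1)$, which is false for $j<p$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:det}}

\emph{Part 1).} Let $p=2$ and $|\Sigma_k|>0$. Let $b$ and $\tilde b$ be right limits that agree for $n<0$, so that they have the same $U_0$ and $U_1$. We claim that $V_1\equiv\widetilde V_1$. Below we use the Luzin--Privalov uniqueness theorem, and the fact that a meromorphic map from a plane domain to a projective space extends holomorphically.

Suppose $k=0$. By Lemma~\ref{lem:refl}, both $\ell_1$ and $\tilde\ell_1$ have the boundary values $\overline{U_0(x+i0)}$ on $\Sigma_0$. So $\ell_1\equiv\tilde\ell_1$. If $V_1\not\equiv\widetilde V_1$, then $\ell_1=V_1\cap\widetilde V_1$ is holomorphic in $\Omega_0$. Then $U_1=U_0+\ell_1$ extends across $\Delta_1$, contrary to Lemma~\ref{lem:noext}.

Suppose $k=1$. Now $\ell_2=V_2$, and $U_0$ is real on $\Delta_1$. By Lemma~\ref{lem:refl}, both $U_0+V_2$ and $U_0+\widetilde V_2$ have the boundary values $\overline{U_1(x+i0)}$ on $\Sigma_1$. So these two planes coincide identically. If $V_2\not\equiv\widetilde V_2$, then $U_0=(V_2+\widetilde V_2)\cap U_1$ extends across $\Delta_0$, contrary to Lemma~\ref{lem:noext}. Thus $V_2\equiv\widetilde V_2$. If moreover $V_1\not\equiv\widetilde V_1$, then $V_2=V_1\cap\widetilde V_1$ extends across $\Delta_1$ and is real there, contrary to Lemma~\ref{lem:refl}. This proves the claim.

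The space $V_1$ determines $f_0$, and $f_0$ determines $b_0$. Indeed, let $Z,Z'$ be the solutions with $\mathbf Z_0=\mathbf Z'_1=e_p$. For $x>0$ we have $\psi^{(1,1)}=f_0Z+b_0Z'$, and $1\leq Z_n/Z'_n\leq1+c_2x$ for $n\geq1$. Since $\psi^{(1,1)}_n=o(Z_n)$, it follows that $f_0(x)\to-b_0$ as $x\downarrow0$. Hence $b_0=\tilde b_0$. Shifting and repeating the argument, we get $b=\tilde b$.

If $a$ takes finitely many values, then by compactness there is an $r$ such that, in all right limits, each term is a fixed function of the $r$ preceding ones. The sequence $a$ eventually obeys the same rule, so it is eventually periodic.

\smallskip\noindent\emph{Part 2).} Let $\chi$ be a root of $\chi(1+\chi)^{d-1}=x$, and put $\Pi=(1+\chi)^{d-1}$. Given a solution of $F_{j+1}=F_j+\chi\,a_{pj}F_{j-1}$, define
\begin{align*}
D_{pj+2i+1}&=\Pi^j(1+\chi)^iF_{j+1},&&0\leq i\leq d-1,\\
D_{pj+2i}&=\Pi^j(1+\chi)^{i-1}(F_{j+1}+\chi g_jF_j),&&1\leq i\leq d-1.
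\end{align*}
The first line with $i=d-1$ says that $D_{pj}=\Pi^jF_j$. This sequence solves \eqref{D} with the coefficients \eqref{ex}. For $n=pj$ this is the recurrence for $F$. For $n=pj+2i-1$ it is immediate. For $n=pj+2i$ it reduces to
\[
F_{j+1}-g_jF_j=(1-g_j)(F_j+\chi g_{j-1}F_{j-1}),
\]
which holds because $a_{pj}=g_{j-1}(1-g_j)$.

We thus obtain a two-dimensional space $\mathcal F_\chi$ of solutions. For $x\neq0,-x_*$ the $d$ roots $\chi$ are distinct. The first line of the definition and the Vandermonde determinant then show that the whole space of solutions is the direct sum of the $\mathcal F_\chi$.

For small $x>0$, one root $\chi_0$ is close to $0$ and the others are close to $-1$. For the latter, the solutions in $\mathcal F_\chi$ decay exponentially. They lie in $V_1$, because the nonzero solutions in $U_0$ do not decay. By analytic continuation, $\mathcal F_\chi\subset V_1$ throughout the upper half-plane for all the branches $\chi\neq\chi_0$.

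The branch $\chi_0$ has a branch point at $x=-x_*$, and $\chi_0(x+i0)$ is non-real for $x<-x_*$. Suppose that $f_0(x+i0)$ is finite and real at such a point. The hyperplane $V_1=V_2\oplus\C\psi^{(1,1)}$ then has a real limit, by \eqref{psi}. This limit contains $\mathcal F_\chi$ for all $\chi\neq\chi_0$, in particular for $\chi=\overline{\chi_0}$. Being real, it contains $\mathcal F_{\chi_0}$ as well, and hence every solution. This is absurd. Therefore $\rho_0'>0$ almost everywhere on $(-\infty,-x_*)$. \qed

\end{document}
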